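\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qtn}[thm]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\title{A Short Proof of the Density Criteria for Fourier Uniqueness in $\mathbf{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Restrict a Schwartz function on $\R^d$ to a discrete set $A$, and its Fourier transform to a discrete set $B$. Adve proved four theorems describing how this map passes from surjective to injective as the densities of $A,B$ cross a critical threshold. We derive all four from two elementary $L^2$ estimates. Surjectivity comes from interpolating one dyadic shell at a time by truncated band-limited functions. Injectivity comes from a Poincar\'e inequality on cubes, inserted into the one-dimensional scheme of Kulikov, Nazarov, and Sodin. Both estimates hold at the critical exponent, which therefore needs no separate treatment. There they give more than the original theorems: sparse pairs admit interpolation of arbitrary rapidly decreasing data, and dense pairs are uniqueness pairs even if they are not deformed lattices.
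\end{abstract}

\maketitle

\tableofcontents

\parskip 0.5em

\section{Introduction}

\subsection{Motivating question}

By a theorem of Radchenko and Viazovska \cite{RV}, an even Schwartz function on $\R$ is determined by its values and those of its Fourier transform at $0,\sqrt1,\sqrt2,\dots$. To study this phenomenon for general closed discrete sets $A,B \subseteq \R^d$, one considers the map
\[
\cF_{A,B} \colon \cS(\R^d) \to \cS(A) \oplus \cS(B),
\qquad
f \mapsto (f|_A, \hat f|_B),
\]
where $\cS(A)$ is the space of rapidly decreasing functions on $A$. The pair $(A,B)$ is called a \emph{Fourier uniqueness pair} when this map is injective.

Suppose that neighboring points of $A$ near $x$ are about $|x|^{-p}$ apart, and neighboring points of $B$ near $\xi$ are about $|\xi|^{-q}$ apart. Adve \cite{Adve} showed that in every dimension, the behavior of $\cF_{A,B}$ changes at $pq=1$. His proof has four cases: subcritical, supercritical, sparse critical, and dense critical. The last is by far the longest, and it applies only to smooth deformations of lattices.

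\begin{qtn}
Is there one short argument for each side of the threshold which includes the endpoint $pq=1$ and uses nothing about $A,B$ except their spacing?
\end{qtn}

We give two such arguments.

\subsection{Main results}

We use the definitions of \cite{Adve}. Write $\jb{x} = (1+|x|^2)^{1/2}$, and attach to each point $x$ of a set $S \subseteq \R^d$ the open ball with center $x$ and radius $\delta\jb{x}^{-p}$. If these balls are pairwise disjoint, $S$ is \emph{$(p,\delta)$-separated}. If their union is $\R^d$, then $S$ is \emph{$(p,\delta)$-dense}. The sets $A,B$ are always closed and discrete.

\begin{thm}[Sparse case]\label{thm:sparse}
Suppose $A$ is $(p,\delta)$-separated and $B$ is $(q,\delta)$-separated, where $p,q,\delta>0$ and $pq \leq 1$.
\begin{enumerate}
\item[(i)] If $\delta$ is large enough in terms of $p,q,d$, then $\cF_{A,B}$ is surjective. In fact it has a continuous linear right inverse.
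\item[(ii)] If $pq<1$ and $\delta$ is arbitrary, then $\dim \Coker \cF_{A,B} = O_{p,q,d,\delta}(1)$.
\item[(iii)] In both situations, $\Ker \cF_{A,B}$ has infinite dimension.
\end{enumerate}
\end{thm}

\begin{thm}[Dense case]\label{thm:dense}
Suppose $A$ is $(p,\delta)$-dense and $B$ is $(q,\delta)$-dense, where $p,q,\delta>0$ and $pq \geq 1$.
\begin{enumerate}
\item[(i)] If $\delta$ is small enough in terms of $p,q,d$, then $\cF_{A,B}$ is injective.
\item[(ii)] If $pq>1$ and $\delta$ is arbitrary, then $\dim \Ker \cF_{A,B} = O_{p,q,d,\delta}(1)$.
\item[(iii)] In both situations, $\Coker \cF_{A,B}$ has infinite dimension.
\end{enumerate}
\end{thm}

Theorem \ref{thm:sparse} contains the subcritical and sparse critical theorems of Adve \cite[Theorems 1.3 and 1.5]{Adve}. Theorem \ref{thm:dense} with $pq>1$ is his supercritical theorem \cite[Theorem 1.4]{Adve}.

His dense critical theorem concerns images of $\Z^d$ under \emph{$t$-pseudohomogeneous} diffeomorphisms. We need only part of that definition. Call a surjection $\sigma \colon \R^d \to \R^d$ a \emph{$t$-deformation} if it is $C^1$ away from the origin and
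\begin{equation}\label{eqn:deformation}
\jb{\sigma(x)} \sim \jb{x}^t \quad \text{for all } x,
\qquad
|D\sigma(x)| \lesssim \jb{x}^{t-1} \quad \text{for } |x| \geq 1.
\end{equation}
Every $t$-pseudohomogeneous diffeomorphism is a $t$-deformation, as is the power map $x \mapsto |x|^{t-1}x$ (with $0 \mapsto 0$). So the following contains \cite[Theorem 1.6 and Corollary 1.7]{Adve}.

\begin{cor}[Deformed lattices]\label{cor:lattices}
Let $p,q>0$ and $pq=1$. Let $A = \delta\sigma_A(\Z^d)$ and $B = \delta\sigma_B(\Z^d)$, where $\sigma_A$ is a $\frac{1}{p+1}$-deformation and $\sigma_B$ is a $\frac{1}{q+1}$-deformation.
\begin{enumerate}
\item[(i)] If $\delta>0$ is small enough in terms of $p,q,d$ and the constants in \eqref{eqn:deformation}, then $\cF_{A,B}$ is injective with infinite-dimensional cokernel.
\item[(ii)] If $\sigma_A,\sigma_B$ are the power maps and $\delta$ is large enough in terms of $p,q,d$, then $\cF_{A,B}$ is surjective with infinite-dimensional kernel.
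\end{enumerate}
\end{cor}

\subsection{Previous work}

On the line, density criteria for uniqueness originate with Ramos and Sousa \cite{RS1}, and the sharp threshold was found by Kulikov, Nazarov, and Sodin \cite{KNS}, who also study free interpolation on sparse pairs. For $d>1$, the first discrete uniqueness pairs are due to Ramos and Stoller \cite{RSt} and Viazovska \cite{Viaz}, and the critical exponent is due to Adve \cite{Adve}. Like \cite{Adve}, and unlike \cite{KNS}, we do not locate the critical value of $\delta$.

In the dense case, Adve approximates wave packets by discrete measures and iterates in a space defined by the Gabor transform. For $pq>1$ this uses high-order quadrature. For $pq=1$ it uses Poisson summation on the deformed lattice, non-stationary phase, and a Gabor transform of variable scale. We use none of these steps. Our model is instead \cite[Sections 3--5]{KNS}, from which we take three ideas: applying a Poincar\'e inequality to both $f$ and $\hat f$, raising its order on the Fourier side, and localizing it with a sliding window. Lysen \cite{Lysen} showed that under uniform density hypotheses on the line, these ideas suffice for unequal exponents, with no complex analysis. Our Proposition \ref{prop:weighted} is a $d$-dimensional counterpart of his fractional Poincar\'e--Wirtinger inequality. The method has been carried to higher dimensions by Radchenko and Ramos \cite{RR} and by Ramos and Sousa \cite{RS2}, with data given on whole spheres. Our contribution here is to notice that isolated zeros are enough once the Poincar\'e--Wirtinger inequality is replaced by Lemma \ref{lem:zeros}. Inequalities like that lemma are well known in scattered data approximation; see Narcowich, Ward, and Wendland \cite{NWW}.

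In the sparse case we keep Adve's framework. We translate $A,B$ away from the origin, build an approximate right inverse whose error moves data toward the origin, and sum a Neumann series. (The non-uniqueness construction of \cite{KNS} is also iterative.) Adve uses one bump function per point and estimates in $\ell^1$, which loses a power of the distance to the origin. He absorbs the loss with a specially designed family of weights when $pq<1$, and with Gevrey functions and a superpolynomial weight when $pq=1$. The second argument reaches only data with a prescribed rate of decay. We treat a whole dyadic shell at once in $\ell^2$. Nothing is lost, so power weights and ordinary cutoffs handle both cases together. The ingredients are classical: Lemma \ref{lem:Ingham} is a crude form of results of Ingham \cite{Ingham} and Kahane \cite{Kahane}, the bound \eqref{eqn:sieve} is of Plancherel--P\'olya or large sieve type, and \eqref{eqn:two_norm} is iterated in the manner of a Lasota--Yorke inequality \cite{LY}.

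The deduction of parts (ii) and (iii) from part (i), by adding or deleting points, also follows \cite{Adve}. We have not found the case $pq=1$, $d>1$ of Theorem \ref{thm:sparse}(i) or Theorem \ref{thm:dense}(i) in the literature. All of the above citations are for credit only, and the proofs below do not rely on them.

\subsection{Notation, conventions, and terminology}

We set $\hat f(\xi) = \int f(x) e^{-2\pi i x\cdot\xi} \dd x$. The notation $X \lesssim Y$ means $X \leq CY$ with $C$ depending only on $p,q,d$ and on any parameters displayed as subscripts. We write $X \sim Y$ if $X \lesssim Y \lesssim X$. Open balls are denoted $B_r(x)$. A set is \emph{$h$-spaced} if its distinct points are at distance at least $h$ from each other. The Fr\'echet topology on $\cS(A)$ is given by the norms $\sup_{a \in A} \jb{a}^k|\alpha(a)|$. We often use
\begin{equation}\label{eqn:Peetre}
\jb{x+y} \leq (1+|y|)\jb{x}.
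\end{equation}

\subsection{Outlines of proofs}

Take $pq=1$ for this informal discussion. The two cases can be read in either order.

\subsubsection{Sparse case}

Inside a ball of radius $\sim R$, the points of $A$ are $\gtrsim \delta R^{-p}$ apart. Data on the shell $|a| \sim R$ can therefore be interpolated using frequencies below $\varepsilon R^p$, where $\varepsilon \sim 1/\delta$. Cutting the interpolant off at scale $R$ makes it correct on all of $A$. Up to a rapidly decreasing tail, the resulting error on $B$ lives where $|b| \lesssim \varepsilon R^p$, that is, where $|b|^{1+q} \lesssim \varepsilon^{1+q} R^{1+p}$. So if $A$ and $B$ are weighted by powers of $|a|^{1+p}$ and $|b|^{1+q}$, the error is smaller than the data.

\subsubsection{Dense case}

A function whose zeros come within distance $h$ of every point must have a good part of its $L^2$ mass at frequencies $\gtrsim 1/h$. Applying this near each $x$ with $h \sim \delta\jb{x}^{-p}$, we find that if $f|_A=0$, then the $ps$-th moment of $f$ is much smaller than the $s$-th moment of $\hat f$. If $\hat f|_B=0$, the reverse holds. Only $f=0$ can satisfy both.

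\section{Sparse case: proof of Theorem \ref{thm:sparse}}

\subsection{Band-limited interpolation}

If $X$ is $1$-spaced, and $B$ is $(q,\delta)$-separated with $\delta \geq 1$, then
\begin{equation}\label{eqn:packing}
\sup_{y \in \R^d} \sum_{x \in X} \jb{x-y}^{-d-1} \lesssim 1
\qquad \text{and} \qquad
\sum_{b \in B} \jb{b}^{-qd-d-1} \lesssim 1.
\end{equation}
To see this, integrate $\jb{\cdot}^{-d-1}$ over the disjoint balls $B_{1/2}(x-y)$, respectively $B_{\jb{b}^{-q}}(b)$.

\begin{lem}\label{lem:Ingham}
There is $L = L(d) \geq 1$ with the following property. Let $W>0$, and let $X \subseteq \R^d$ be finite and $L/W$-spaced. For each $\alpha \colon X \to \mathbf{C}$ there is $g \in \cS(\R^d)$, depending linearly on $\alpha$, such that
\[
g|_X = \alpha,
\qquad
\supp \hat g \subseteq B_W(0),
\qquad
\|\hat g\|_{L^1} \lesssim W^{d/2}\|\hat g\|_{L^2} \lesssim \|\alpha\|_{\ell^2}.
\]
\end{lem}

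\begin{proof}
Rescale so that $W=1$. Fix $\rho$ with $\hat\rho \in C_c^\infty(B_1(0))$, $\hat\rho \geq 0$, and $\rho(0)=1$. The Hermitian matrix $G = (\rho(x-x'))_{x,x' \in X}$ has ones on the diagonal. By \eqref{eqn:packing} applied to $L^{-1}X$,
\[
\sum_{x' \neq x} |\rho(x-x')| \lesssim \sum_{x' \neq x} |x-x'|^{-d-1} \lesssim L^{-d-1}.
\]
Thus for $L$ large, every eigenvalue of $G$ is at least $\frac12$. Put $c = G^{-1}\alpha$ and $g = \sum_x c(x)\rho(\cdot - x)$. Then $g|_X = Gc = \alpha$, the support condition holds, and since $\hat\rho^2 \lesssim \hat\rho$,
\[
\|\hat g\|_{L^2}^2
\lesssim \int \hat\rho(\xi) \Big|\sum_x c(x) e^{-2\pi i x\cdot\xi}\Big|^2 \dd\xi
= \sum_x (Gc)(x)\overline{c(x)}
\leq 2\|\alpha\|_{\ell^2}^2.
\]
The $L^1$ bound follows by Cauchy--Schwarz.
\end{proof}

\subsection{Surjectivity of $\cF_{A,B}$}

Let $0<\varepsilon \leq \frac12$, and assume for the moment that
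\begin{equation}\label{eqn:standing}
\delta \geq 4^{p+q}L/\varepsilon
\qquad \text{and} \qquad
(A \cup B) \cap B_{1/\varepsilon}(0) = \emptyset.
\end{equation}
For $R \in \{1,2,4,\dots\}$, let $\alpha_R$ be the product of a sequence $\alpha$ with the indicator of $\{R \leq |x| < 2R\}$. For $s \geq 1$, $\alpha \in \cS(A)$, and $\beta \in \cS(B)$, define
\[
\|\alpha\|_{A,s} = \sum_R R^{\frac d2 + (1+p)s}\|\alpha_R\|_{\ell^2}
\qquad \text{and} \qquad
\|\beta\|_{B,s} = \sum_R R^{\frac d2 + (1+q)s}\|\beta_R\|_{\ell^2}.
\]
By \eqref{eqn:packing} and its analog for $A$, each shell contains $O(R^{O(1)})$ points. Hence these norms generate the topologies of $\cS(A)$ and $\cS(B)$.

\begin{prop}\label{prop:one_side}
Under \eqref{eqn:standing}, there is a continuous linear map $P_A \colon \cS(A) \to \cS(\R^d)$ such that $(P_A\alpha)|_A = \alpha$ and
\begin{equation}\label{eqn:one_side}
\|\widehat{P_A\alpha}|_B\|_{B,s} \leq C\varepsilon\|\alpha\|_{A,s} + C_s\varepsilon\|\alpha\|_{A,1}
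\qquad \text{for all } s \geq 1.
\end{equation}
Here $C$ depends only on $p,q,d$, and $C_s$ only on $p,q,d,s$.
\end{prop}

\begin{proof}
Suppose first that $\alpha = \alpha_R$, and set $W = \varepsilon R^p$. The set $X = A \cap B_{3R}(0)$ is $\delta(4R)^{-p}$-spaced, hence $L/W$-spaced. Let $g$ be the interpolant of $\alpha|_X$ from Lemma \ref{lem:Ingham}. Fix $\chi \in C_c^\infty(B_3(0))$ equal to $1$ on $B_2(0)$, and define $P_A\alpha = f$, where
\[
f(x) = \chi(x/R)\,g(x).
\]
Then $f=\alpha$ on all of $A$. Indeed, the cutoff is $1$ at the points with $|a|<2R$, the function $g$ vanishes at those with $2R \leq |a| < 3R$, and the cutoff vanishes at the rest. On the Fourier side,
\begin{equation}\label{eqn:convolution}
\hat f(b) = \int_{|\xi|<W} R^d\hat\chi(R(b-\xi))\,\hat g(\xi) \dd\xi.
\end{equation}
Split $\hat f|_B = \beta' + \beta''$, with $\beta'$ supported where $|b|<2W$ and $\beta''$ where $|b| \geq 2W$. Abbreviate $\tau = \frac d2 + (1+q)s$.

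The points of $B$ with $|b|<2W$ satisfy $\jb{b} \leq 2R^p$. Since $pq \leq 1$ and $\delta \geq 2^q$, they are $1/R$-spaced. Apply Cauchy--Schwarz to \eqref{eqn:convolution}, and sum using \eqref{eqn:packing}:
\begin{equation}\label{eqn:sieve}
\|\beta'\|_{\ell^2}^2
\leq \|\hat\chi\|_{L^1} \int \sum_{|b|<2W} R^d|\hat\chi(R(b-\xi))|\,|\hat g(\xi)|^2 \dd\xi
\lesssim R^d\|\hat g\|_{L^2}^2
\lesssim (R/W)^d\|\alpha\|_{\ell^2}^2.
\end{equation}
The $\tau$-th powers of the dyadic numbers below $2W$ add up to at most $2(2W)^\tau$. Therefore, with a constant independent of $s$,
\[
\|\beta'\|_{B,s}
\lesssim R^{\frac d2}(2W)^{(1+q)s}\|\alpha\|_{\ell^2}
= (2\varepsilon)^{(1+q)s} R^{\frac d2 + (p+pq)s}\|\alpha\|_{\ell^2}
\leq 2\varepsilon\|\alpha\|_{A,s}.
\]

If $|b| \geq 2W$, then $|b-\xi| \geq |b|/2$ in \eqref{eqn:convolution}. So for every $M \geq d$,
\[
|\hat f(b)| \lesssim_M R^d(R|b|)^{-M}\|\hat g\|_{L^1} \lesssim |b|^{-M}\|\alpha\|_{\ell^2}.
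\]
Take $M = \tau+qd+d+2$. By \eqref{eqn:packing} and the bound $|b| \geq 1/\varepsilon$,
\[
\|\beta''\|_{B,s}
\leq \sum_{b \in B} |b|^\tau|\beta''(b)|
\lesssim_s \varepsilon\|\alpha\|_{\ell^2}
\leq \varepsilon\|\alpha\|_{A,1}.
\]
This proves \eqref{eqn:one_side} when $\alpha=\alpha_R$.

Finally, $|\partial^\gamma g| \leq (2\pi W)^{|\gamma|}\|\hat g\|_{L^1}$, so $\jb{x}^k|\partial^\gamma f(x)| \lesssim_{k,\gamma} R^{k+p|\gamma|}\|\alpha\|_{\ell^2}$. For general $\alpha \in \cS(A)$, the series $P_A\alpha = \sum_R P_A\alpha_R$ thus converges in $\cS(\R^d)$ and defines a continuous linear map. Summing over $R$ gives \eqref{eqn:one_side}, because $\|\alpha\|_{A,s} = \sum_R \|\alpha_R\|_{A,s}$.
\end{proof}

Apply the proposition to the pair $(B,-A)$ and take inverse Fourier transforms. This yields $P_B \colon \cS(B) \to \cS(\R^d)$ with $\widehat{P_B\beta}|_B = \beta$, such that $(P_B\beta)|_A$ obeys the analog of \eqref{eqn:one_side}. We enlarge $C,C_s$ to serve for both maps. For $u = (\alpha,\beta)$, put
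\[
Pu = P_A\alpha + P_B\beta,
\qquad
E = 1 - \cF_{A,B}P,
\qquad
\|u\|_{(s)} = \|\alpha\|_{A,s} + \|\beta\|_{B,s}.
\]
Then $Eu = -((P_B\beta)|_A, \widehat{P_A\alpha}|_B)$, and so
\begin{equation}\label{eqn:two_norm}
\|Eu\|_{(s)} \leq C\varepsilon\|u\|_{(s)} + C_s\varepsilon\|u\|_{(1)}.
\end{equation}
Now fix $\varepsilon = \varepsilon(p,q,d) \leq \frac12$ with $(C+C_1)\varepsilon \leq \frac12$. The case $s=1$ of \eqref{eqn:two_norm} gives $\|E^nu\|_{(1)} \leq 2^{-n}\|u\|_{(1)}$. Inserting this into \eqref{eqn:two_norm} and inducting on $n$, we get
\[
\|E^nu\|_{(s)} \leq 2^{-n}\big(\|u\|_{(s)} + nC_s\|u\|_{(1)}\big)
\qquad \text{for every } s \geq 1.
\]
Hence $\sum_{n \geq 0} E^n$ defines a continuous operator on $\cS(A) \oplus \cS(B)$, and $P\sum_{n \geq 0} E^n$ is a right inverse of $\cF_{A,B}$.

It remains to arrange \eqref{eqn:standing} for this $\varepsilon$. If $\delta$ is large, $A$ has at most one point in $B_{2/\varepsilon}(0)$, so it misses one of the two disjoint balls $B_{1/\varepsilon}(\pm e_1/\varepsilon)$. A translate of $A$ by a vector of length $1/\varepsilon$ therefore misses $B_{1/\varepsilon}(0)$, and likewise for $B$. By \eqref{eqn:Peetre}, the translates are separated with parameter $(1+1/\varepsilon)^{-p-q}\delta$, which is at least $4^{p+q}L/\varepsilon$ when $\delta$ is large. Translating $A$ and $B$ amounts to translating and modulating $f$ and multiplying the data by unimodular factors, so it does not affect the existence of a continuous right inverse. Part (i) is proved.

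\subsection{Completing the proof of Theorem \ref{thm:sparse}}

For (ii), let $p' = \sqrt{p/q} > p$ and $q' = \sqrt{q/p} > q$, and let $\delta'$ be large enough for part (i) with these exponents. Choose $R = R(p,q,d,\delta)$ so that for $|x| \geq R$,
\[
\delta'\jb{x}^{-p'} \leq \delta\jb{x}^{-p}
\qquad \text{and} \qquad
\delta'\jb{x}^{-q'} \leq \delta\jb{x}^{-q}.
\]
Part (i) applies to $A \setminus B_R(0)$ and $B \setminus B_R(0)$. So $\dim\Coker\cF_{A,B}$ is at most the number of deleted points, which is $O_\delta(1)$ by separation.

For (iii), we may assume $A$ is infinite: a finite separated set can be extended indefinitely by distant points, and this only shrinks the kernel. Write $r(x) = \delta\jb{x}^{-p}$, and for $a \in A \setminus \{0\}$ let
\[
a^* = a + \frac{r(a)}{2}\frac{a}{|a|}.
\]
Since $r(a^*) \leq r(a)$, the balls $B_{r(a)/4}(a)$ and $B_{r(a^*)/4}(a^*)$ are disjoint subsets of $B_{r(a)}(a)$. Adjoining all the points $a^*$ to $A$ therefore gives a $(p,\delta/4)$-separated set $A'$ with $A' \setminus A$ infinite. By (ii), or by (i) with its threshold multiplied by $4$, the image of $\cF_{A',B}$ has finite codimension. It thus contains infinitely many linearly independent elements $(\alpha,0)$ with $\alpha|_A=0$. Their preimages are linearly independent elements of $\Ker\cF_{A,B}$. \qed

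\section{Dense case: proof of Theorem \ref{thm:dense}}

\subsection{Functions with many zeros}

The exponent $s$ below need not be an integer.

\begin{lem}\label{lem:zeros}
Let $s \geq d+1$ and $h>0$. If every point of $\R^d$ is within distance $h$ of a zero of $g \in \cS(\R^d)$, then
\[
\|g\|_{L^2} \lesssim_s h^s\,\||\xi|^s\hat g\|_{L^2}.
\]
\end{lem}

\begin{proof}
Rescale so that $h=\frac12$. Then $g$ has a zero in each closed unit cube $Q$, so
\[
\|g\|_{L^2(Q)}
\leq \sup_Q |g|
\leq \sqrt d\,\sup_Q |\nabla g|
\lesssim \sum_{1 \leq |\gamma| \leq d+1} \|\partial^\gamma g\|_{L^2(Q)}.
\]
The last step is the inequality $\sup_{[0,1]}|v| \leq \int_0^1 (|v|+|v'|)$, applied to $\partial_j g$ in each variable in turn. Square, sum over a tiling by unit cubes, and use Plancherel:
\[
\|g\|_{L^2}^2 \leq K\int (|\xi|^2 + |\xi|^{2d+2})\,|\hat g(\xi)|^2 \dd\xi,
\qquad K = K(d).
\]
The multiplier $K(|\xi|^2+|\xi|^{2d+2})$ is at most $\frac12$ on a small ball around the origin, and is $O_s(|\xi|^{2s})$ outside that ball. The ball contributes at most $\frac12\|g\|_{L^2}^2$, which we move to the left side.
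\end{proof}

\begin{prop}\label{prop:weighted}
Let $A$ be $(p,\delta)$-dense with $\delta \leq 1$, and let $s \geq d+1$. If $f \in \cS(\R^d)$ vanishes on $A$, then
\[
\|\jb{x}^{ps}f\|_{L^2} \lesssim_s \delta^s\,\|\jb{\xi}^s\hat f\|_{L^2}.
\]
\end{prop}

\begin{proof}
Fix $\phi \in C_c^\infty(B_1(0))$ with $\|\phi\|_{L^2}=1$, and let $g_y(x) = \phi(x-y)f(x)$. Any $x \notin B_1(y)$ is a zero of $g_y$. Any $x \in B_1(y)$ is within $\delta\jb{a}^{-p}$ of some $a \in A$, and then $|a-y| \leq 2$, so $\jb{y} \leq 3\jb{a}$. Lemma \ref{lem:zeros} therefore applies to $g_y$ with $h = 3^p\delta\jb{y}^{-p}$, and gives
\begin{equation}\label{eqn:local}
\jb{y}^{2ps}\int |\phi(x-y)f(x)|^2 \dd x
\lesssim_s \delta^{2s}\int |\xi|^{2s}|\widehat{g_y}(\xi)|^2 \dd\xi.
\end{equation}
Integrate in $y$. The left side becomes $\gtrsim_s \|\jb{x}^{ps}f\|_{L^2}^2$, since $\jb{x} \leq 2\jb{y}$ on the support of the integrand. For the right side, note that
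\[
\widehat{g_y}(\xi) = \int \hat f(\xi-\eta)\hat\phi(\eta)e^{-2\pi i y\cdot\eta} \dd\eta.
\]
By Plancherel in $y$ and the inequality $|\xi| \leq (1+|\eta|)\jb{\xi-\eta}$,
\[
\iint |\xi|^{2s}|\widehat{g_y}(\xi)|^2 \dd y \dd\xi
= \iint |\xi|^{2s}|\hat f(\xi-\eta)|^2|\hat\phi(\eta)|^2 \dd\eta \dd\xi
\lesssim_s \|\jb{\xi}^s\hat f\|_{L^2}^2.
\qedhere
\]
\end{proof}

\subsection{Injectivity of $\cF_{A,B}$}

Let $\delta \leq 1$ and $f \in \Ker\cF_{A,B}$. Take $s = (d+1)\max\{1,1/p\}$, so that both $s$ and $ps$ are at least $d+1$. Apply Proposition \ref{prop:weighted} to $f$ and $A$ with exponent $s$, and then to $\hat f$ and $B$ with exponent $ps$. Since $pq \geq 1$, and the Fourier transform of $\hat f$ is $f(-\,\cdot)$,
\[
\|\jb{x}^{ps}f\|_{L^2}
\lesssim \delta^s\|\jb{\xi}^s\hat f\|_{L^2}
\leq \delta^s\|\jb{\xi}^{qps}\hat f\|_{L^2}
\lesssim \delta^{s+ps}\|\jb{x}^{ps}f\|_{L^2}.
\]
These norms are finite and the constants depend only on $p,q,d$. For small $\delta$ this forces $f=0$, which proves (i).

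\subsection{Completing the proof of Theorem \ref{thm:dense}}

For (ii), let $p' = \sqrt{p/q} < p$ and $q' = \sqrt{q/p} < q$, and let $\delta'$ be small enough for part (i) with these exponents. Choose $R = R(p,q,d,\delta)$ so that $\delta\jb{x}^{-p} \leq \delta'\jb{x}^{-p'}$ for $|x| \geq R$. The balls $B_{\delta'\jb{a}^{-p'}}(a)$ with $a \in A$ then cover the complement of $B_{R+\delta}(0)$. Adding $O_\delta(1)$ points of a fine grid makes $A$ into a $(p',\delta')$-dense set. In the same way, $O_\delta(1)$ further points make $B$ into a $(q',\delta')$-dense set. By (i), an element $f \in \Ker\cF_{A,B}$ is determined by the values of $f$ and $\hat f$ at the added points, so $\dim\Ker\cF_{A,B} = O_\delta(1)$.

For (iii), again write $r(x) = \delta\jb{x}^{-p}$. Being unbounded, $A$ has an infinite $2\delta$-spaced subset $F$. Given $a \in F$, pick a point on the boundary of $B_{r(a)}(a)$. It lies in $B_{r(a')}(a')$ for some $a' \in A \setminus \{a\}$. Then $|a-a'| < r(a)+r(a') \leq 2\delta$, so $a' \notin F$, and $r(a) \leq (1+2\delta)^p r(a')$ by \eqref{eqn:Peetre}. Since
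\[
B_{r(a)}(a) \subseteq B_{2r(a)+r(a')}(a'),
\]
the set $A \setminus F$ is $(p,3(1+2\delta)^p\delta)$-dense. By (ii), or by (i) with a smaller threshold, $\Ker\cF_{A \setminus F,B}$ has finite dimension. This kernel is the preimage under $\cF_{A,B}$ of the infinite-dimensional space
\[
V = \{(\alpha,0) : \alpha \in \cS(A) \text{ is supported on } F\}.
\]
So the image of $\cF_{A,B}$ meets $V$ in a finite-dimensional subspace, and $\Coker\cF_{A,B}$ has infinite dimension. \qed

\section{Deformed lattices: proof of Corollary \ref{cor:lattices}}

We only have to check the spacing hypotheses. We do so for $A$, since $B$ is treated identically. Write $\sigma=\sigma_A$ and $t = \frac{1}{p+1}$, so that $t-1=-pt$. Constants may now depend on those in \eqref{eqn:deformation}.

For (i), let $\delta \leq 1$. Every point of $\R^d$ has the form $\delta\sigma(x)$. If $n \in \Z^d$ is nearest to $x$, then
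\[
|\delta\sigma(x) - \delta\sigma(n)|
\lesssim \delta\jb{n}^{t-1}
\sim \delta\jb{\sigma(n)}^{-p}
\leq \delta\jb{\delta\sigma(n)}^{-p}.
\]
The first step is the mean value inequality when $|n| \geq 1+\sqrt d$, and otherwise holds because $\sigma(x)$ and $\sigma(n)$ are $O(1)$. Thus $A$ is $(p,O(\delta))$-dense. It is closed and discrete because $|\sigma(n)| \to \infty$, so Theorem \ref{thm:dense} applies.

For (ii), the power map $\sigma$ has inverse $y \mapsto |y|^py$. If $a,a' \in \sigma(\Z^d)$ and $0<|a-a'| \leq 1$, then
\[
1 \leq \big||a|^pa - |a'|^pa'\big| \lesssim \jb{a}^p|a-a'|.
\]
Hence $|a-a'| \gtrsim \jb{a}^{-p}$ for all distinct $a,a' \in \sigma(\Z^d)$, so $\sigma(\Z^d)$ is $(p,c)$-separated for some $c \gtrsim 1$. For $\delta \geq 1$ we have $\jb{\delta a} \geq \jb{a}$. Therefore $A$ is $(p,c\delta)$-separated, and Theorem \ref{thm:sparse} applies. \qed

\parskip 0em

\end{document}
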